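\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\real}{{\bf R}}
\newcommand{\intplus}{{\bf N}}
\newcommand{\allint}{{\bf Z}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ff}{{\bf f}}
\newcommand{\FF}{{\bf F}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\QED}{\mbox{}\hfill QED\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of invariant manifolds for the
Navier-Stokes and vorticity equations on $\real^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
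\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gallay and Wayne on
finite-dimensional invariant manifolds for the two-dimensional Navier-Stokes
equation. The spectral gap follows from a scaling argument. The manifold,
the invariant foliation and the $C^1$ regularity of both follow from a single
contraction on a space of summable sequences.
\end{abstract}

\section{Introduction}

Much is known about the way a viscous fluid filling the plane comes to rest.
Decay rates for the velocity go back to Schonbek \cite{Sch} and Wiegner
\cite{Wie}, and the self-similar behavior of the vorticity to Giga and Kambe
\cite{GK} and Carpio \cite{Car}. Gallay and Wayne \cite{GW}, extending
ideas of \cite{Way}, gave this subject a geometric form. They showed that,
up to an error of any prescribed order, small solutions follow a flow on a
finite-dimensional invariant manifold. Our purpose is to prove their main
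result, \cite[Theorem 3.5]{GW}, by elementary means.

The vorticity $\omega$ of a planar flow with velocity $\uu$ and unit
viscosity obeys $\omega_t+\uu\cdot\nabla\omega=\Delta\omega$. The substitution
$$
 \omega(x,t)=\frac1{1+t}\,w(\xi,\tau)\ ,\qquad
 \xi=\frac{x}{\sqrt{1+t}}\ ,\qquad \tau=\log(1+t)
$$
turns this into
\begin{equation}\label{SV}
 \partial_\tau w=\cL w-\nabla\cdot(w\vv)\ ,\qquad
 \cL=\Delta+\tfrac12\,\xi\cdot\nabla+1\ ,\qquad
 \vv=\frac{\xi^\perp}{2\pi|\xi|^2}*w\ .
\end{equation}
The theorem concerns \eqref{SV} in a weighted $L^2$ space, with the
nonlinearity truncated away from the origin.

The proof in \cite{GW} has two substantial parts. One is a decay estimate
for $\e^{\tau\cL}$, obtained by splitting its kernel into three pieces and
distinguishing several ranges of the weight. The other is the abstract
theorem of Chen, Hale and Tan \cite{CHT}, which supplies the manifold, the
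foliation and their smoothness. To remove the truncation, \cite{GW} also
uses the $L^1$ theory of the vorticity equation and a weighted energy
estimate. We need none of these results. Our tools are Young's inequality,
the contraction principle, the inverse function theorem and dominated
convergence, and we combine them by means of two observations.

The first is that the spectral gap is a matter of scaling. The operator
$\e^{\tau\cL}$ is a dilation followed by a Gaussian convolution. On functions
with vanishing moments, the convolution is controlled by norms with
homogeneous weights, and on these the dilation acts by explicit factors.
As in \cite{GW}, the moments are exploited through Taylor's formula. We apply
that formula to a test function, in the manner of Lindeberg's proof of the
central limit theorem, and one Cauchy-Schwarz inequality then suffices.

The second is that smoothness requires no estimate of its own. Constructing
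invariant manifolds in a space of sequences is a classical method
\cite{Irw,Wel,LW}. The particular contraction that we use is due to Koch
\cite{Koc}. We take it from Choi and Seis \cite[Section 3]{CS}, who obtain
Lipschitz manifolds with it; see also \cite{Sei}. In the customary weighted
supremum norm, substitution operators need not be differentiable, and $C^1$
regularity is usually recovered from the fiber contraction theorem or from a
scale of Banach spaces \cite{VG}. We use a weighted $\ell^1$ norm instead.
Continuous dependence on parameters is then an instance of dominated
convergence, and the same statement, applied to operator-valued sequences,
yields differentiability. Deducing differentiability from continuous
dependence through Hadamard's lemma is an old device for ordinary
differential equations \cite[Chapter V]{Har}, and integral norms on
trajectories appear, for another purpose, in \cite{Mik}. We have not seen the
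two combined in this way.

The paper is arranged as follows. Section~\ref{cauchy} constructs the
truncated semiflow, and Section~\ref{manifolds} states and proves the
theorem. In Section~\ref{asymptotics} we remove the truncation, using only
the lowest case of the theorem itself, and recover the local results
\cite[Corollary 3.7 and Theorem 3.8]{GW}. The linear estimate is proved in
Appendix~\ref{linear}. We do not revisit the results of \cite{GW} on large
data or its explicit asymptotic expansions.

\medskip\noindent
{\bf Notation:} We write $|\cdot|_p$ for the norm of $L^p(\real^2)$ and set
$b(\xi)=(1+|\xi|^2)^{1/2}$. For a fixed $m>1$, the phase space is
$X=L^2(m)$, with norm $\|f\|=|b^mf|_2$. It is continuously embedded in
$L^1$. Operator norms are also written $\|\cdot\|$. We let
$G_a(\xi)=(4\pi a)^{-1}\e^{-|\xi|^2/(4a)}$ and $G=G_1$, and we put
$\intplus=\{0,1,2,\dots\}$. The value of the constant $C$ may change at each
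occurrence.

\section{The Cauchy problem for the truncated equation}\label{cauchy}

Fix a Lipschitz function $\chi\in C^1(X,\real)$ that equals $1$ for
$\|w\|\le1$ and $0$ for $\|w\|\ge2$. (In \cite{GW} the cut-off is $C^\infty$,
and its Lipschitz continuity is used implicitly in Proposition~3.4.) For
$r_0>0$, the truncated equation is
\begin{equation}\label{SVc}
 \partial_\tau w=\cL w-\nabla\cdot\FF(w)\ ,\qquad
 \FF(w)=\chi(w/r_0)\,w\vv\ .
\end{equation}
It agrees with \eqref{SV} on the ball $\|w\|\le r_0$. The linear part is the
rescaled heat equation, whose solution operator $S(\tau)=\e^{\tau\cL}$ is
\begin{equation}\label{Sdef}
 S(\tau)f=G_a*D_\lambda f\ ,\quad
 (D_\lambda f)(\xi)=\lambda^{-2}f(\xi/\lambda)\ ,\quad
 \lambda=\e^{-\tau/2}\ ,\quad a=1-\lambda^2\ .
\end{equation}
Since $b(\xi)^{\pm m}\le Cb(\xi-\eta)^m b(\eta)^{\pm m}$, Young's inequality
gives
\begin{equation}\label{young}
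 |b^{\pm m}(\phi*f)|_2\le C\,|b^m\phi|_p\,|b^{\pm m}f|_q\ ,\qquad
 \tfrac1p+\tfrac1q=\tfrac32\ .
\end{equation}
With $p=1$, this shows that $S(\tau)$ is bounded on $X$, locally uniformly in
$\tau$. By density, the semigroup is strongly continuous. As in \cite{GW}, a
solution of \eqref{SVc} is a continuous $X$-valued function satisfying
\begin{equation}\label{duhamel}
 w(\tau)+(\cN w)(\tau)=S(\tau)w(0)\ ,\quad
 (\cN w)(\tau)=\int_0^\tau S(\tau-s)\nabla\cdot\FF(w(s))\d s\ .
\end{equation}

\begin{proposition}\label{semiflow}
Fix $T>0$ and $\epsilon>0$. If $r_0$ is small enough, \eqref{SVc} defines a
continuous semiflow $\Phi_\tau$ on $X$. The maps $\Phi_\tau$ are Lipschitz,
uniformly for $0\le\tau\le T$, and $\Phi_T=S(T)+R$, where $R\in C^1(X,X)$,
$R(0)=0$, $DR(0)=0$ and $\Lip(R)\le\epsilon$.
\end{proposition}

\proof Let $Y$ be the space of vector fields with finite norm
$|b^m\ff|_{4/3}$. The kernel in \eqref{SV} lies in $L^{4/3}+L^4$, so the
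velocity $\vv_1$ of $w_1\in X$ satisfies
$|\vv_1|_4\le C(|w_1|_2+|w_1|_1)\le C\|w_1\|$. By H\"older's inequality,
$|b^mw_2\vv_1|_{4/3}\le C\|w_1\|\|w_2\|$. Thus $\FF:X\to Y$ is $C^1$, with
$\FF(0)=0$ and $D\FF(0)=0$. It is Lipschitz when $r_0=1$, and by homogeneity
$\Lip(\FF)\le Cr_0$ in general. Next,
$|b^m\nabla G_a|_{4/3}\le Ca^{-3/4}$, so \eqref{young} with $p=q=4/3$ yields
$$
 \|S(\tau)\nabla\cdot\ff\|=\lambda\Bigl\|\sum_i\partial_iG_a*D_\lambda f_i\Bigr\|
 \le C_T\,\tau^{-3/4}|b^m\ff|_{4/3}\ ,\qquad 0<\tau\le T\ .
$$
Hence $\cN$ maps $C^0([0,T],X)$ into itself, with $\Lip(\cN)\le C_Tr_0$. It
is $C^1$, because $\FF$ is $C^1$ and continuous paths have compact range, and
it vanishes at $0$ together with its derivative.

When $\Lip(\cN)\le\frac12$, the contraction principle and the inverse
function theorem show that $1+\cN$ has a $2$-Lipschitz inverse of class
$C^1$. So \eqref{duhamel} has the unique solution
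$w=(1+\cN)^{-1}S(\cdot)w(0)$ on $[0,T]$, and likewise on shorter intervals.
Iterating gives the semiflow. The properties of $R$ follow from
$R(w(0))=-(\cN w)(T)$. \QED

For $T\le1$ the same estimates give $\Lip(\cN)\le Cr_0T^{1/4}$, whatever
$r_0$ is. Taking $r_0$ large and $T$ small, we see that solutions of the
untruncated equation \eqref{SV} are also unique.

\section{Invariant manifolds and invariant foliations}\label{manifolds}

From now on $k\in\intplus$ and $m>k+1$, and we set
$\mu_*=\frac12\min(k+1,m-1)$. The moments of order at most $k$ are continuous
functionals on $X$. Define
$$
 E_c={\rm span}\{\partial^\alpha G\,:\,|\alpha|\le k\}\ ,\qquad
 E_s=\Bigl\{f\in X\,:\,\int\xi^\alpha f\d\xi=0\ \mbox{ for }|\alpha|\le k\Bigr\}\ .
$$
All that we need to know about the spectrum is contained in the following
lemma, proved in Appendix~\ref{linear}.

\begin{lemma}\label{gap}
We have $X=E_c\oplus E_s$, and the corresponding projections $P$ and $Q$
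commute with $S(\tau)$. Moreover
$S(\tau)\partial^\alpha G=\e^{-|\alpha|\tau/2}\partial^\alpha G$, and for
every $\nu\in[0,\mu_*)$ there is a constant $C$ such that
$\|S(\tau)Q\|\le C\e^{-\nu\tau}$ for $\tau\ge1$.
\end{lemma}

In particular, $P$ is the spectral projection of $S(1)$ for the eigenvalues
$1,\e^{-1/2},\dots,\e^{-k/2}$. We can now state the theorem of Gallay and
Wayne.

\begin{theorem}\label{main}
Let $\frac k2<\mu_1<\mu_2<\mu_*$. For all sufficiently small $r_0>0$ there is
a $C^1$ map $g:E_c\to E_s$ with $g(0)=0$, $Dg(0)=0$ and $\Lip(g)\le\frac12$,
whose graph $W_c=\{p+g(p):p\in E_c\}$ has the following properties.

\smallskip\noindent
{\bf 1.} {\rm (Invariance)} For $\tau\ge0$ we have $\Phi_\tau(W_c)=W_c$, and
these restrictions extend to a continuous flow of Lipschitz maps on $W_c$.
Each point of $W_c$ is the endpoint $w(0)$ of exactly one negative semi-orbit
in $W_c$, and this semi-orbit satisfies
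$\|w(\tau)\|\le C\e^{\mu_1|\tau|}\|w(0)\|$ for $\tau\le0$. Conversely, $W_c$
contains every negative semi-orbit for which
\begin{equation}\label{slow}
 \limsup_{\tau\to-\infty}\frac1{|\tau|}\ln\|w(\tau)\|\le\mu_2\ .
\end{equation}
{\bf 2.} {\rm (Invariant foliation)} There is a continuous map
$h:X\times E_s\to E_c$, with a continuous derivative in its second argument,
such that the following holds for every $w\in X$. We have $h(w,Qw)=Pw$, the
leaf $M_w=\{h(w,q)+q:q\in E_s\}$ satisfies
$\Phi_\tau(M_w)\subset M_{\Phi_\tau w}$, and for each $\mu\in(\mu_1,\mu_2]$,
\begin{equation}\label{leaf}
 M_w=\Bigl\{\tilde w\in X\,:\,\limsup_{\tau\to+\infty}\frac1\tau
 \ln\|\Phi_\tau\tilde w-\Phi_\tau w\|\le-\mu\Bigr\}\ .
\end{equation}
{\bf 3.} {\rm (Completeness)} For every $w\in X$, the leaf $M_w$ meets $W_c$
in exactly one point $w^*$, so the leaves through points of $W_c$ foliate
$X$. Moreover
\begin{equation}\label{track}
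 \|\Phi_\tau w-\Phi_\tau w^*\|\le C\e^{-\mu_2\tau}\|w\|\ ,\qquad\tau\ge0\ .
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 3.5]{GW} it is assumed that $m\ge k+2$. Then
$\mu_*=\frac{k+1}2$, and Theorem~\ref{main} contains that statement.
\end{remark}

We deduce the theorem from a proposition on difference equations, which is
valid in any Banach space $X$. Let $\Lambda$ be a bounded operator that
commutes with complementary bounded projections $P,Q$ and is invertible on
$PX$. Put $\Gamma=(\Lambda|_{PX})^{-1}P$, and let $\theta,\epsilon>0$ satisfy
\begin{equation}\label{small}
 (\theta+\epsilon)\|\Gamma\|+\theta^{-1}\bigl(\|\Lambda Q\|+\epsilon\|Q\|\bigr)
 \le\tfrac13\ .
\end{equation}
To treat past and future together, let $(J,\Pi)$ be either $(-\intplus,P)$ or
$(\intplus,Q)$. Denote by $\ell_\theta$ the Banach space of sequences
$y=(y_n)_{n\in J}$ in $X$ with finite norm
$$
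 |y|_\theta=\sum_{n\in J}\theta^{-n}\|y_n\|\ .
$$
Finally, let $Z$ be a metric space of parameters, and for $n\in J$ let
$R_n:Z\times X\to X$ be continuous, with $R_n(z,0)=0$ and
$\Lip(R_n(z,\cdot))\le\epsilon$.

\begin{proposition}\label{seq}
{\bf (a)} For each $z\in Z$ and $x\in\Pi X$, the problem
\begin{equation}\label{rec}
 y_{n+1}=\Lambda y_n+R_n(z,y_n)\quad(n,n+1\in J)\ ,\qquad\Pi y_0=x
\end{equation}
has exactly one solution $y(z,x)$ in $\ell_\theta$. It is continuous in
$(z,x)$ and $\frac32$-Lipschitz in $x$, and $y(z,0)=0$. The map
$\gamma(z,x)=(1-\Pi)y_0(z,x)$ is $\frac12$-Lipschitz in $x$.

\smallskip\noindent
{\bf (b)} If each $R_n$ has a derivative $DR_n$ in its second argument that
is continuous on $Z\times X$, then $D_x\gamma$ exists and is continuous on
$Z\times\Pi X$. If also $DR_n(z,0)=0$ for all $n$, then $D_x\gamma(z,0)=0$.
\end{proposition}

\proof {\bf (a)} The recurrence is equivalent to the two relations
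$$
 Qy_{n+1}=Q\bigl(\Lambda y_n+R_n(z,y_n)\bigr)\ ,\qquad
 Py_n=\Gamma\bigl(y_{n+1}-R_n(z,y_n)\bigr)\ .
$$
These prescribe each of the components $Py_n$, $Qy_n$ exactly once, except
for $\Pi y_0$. So \eqref{rec} says that $y=x\delta+\cA_zy$, where $x\delta$
equals $x$ at $n=0$ and vanishes elsewhere, and
$$
 (\cA_zy)_n=\Gamma\bigl(y_{n+1}-R_n(z,y_n)\bigr)
 +Q\bigl(\Lambda y_{n-1}+R_{n-1}(z,y_{n-1})\bigr)\ .
$$
Here the first term is omitted if $n+1\notin J$, and the second if
$n-1\notin J$. We have $\cA_z0=0$, and the Lipschitz constant of $\cA_z$ on
$\ell_\theta$ is at most the left side of \eqref{small}. Hence there is a
unique solution, which is $\frac32$-Lipschitz in $x$ and vanishes for $x=0$.
It follows that $\gamma=(\cA_zy)_0$ is $\frac12$-Lipschitz in $x$. For
continuity in $z$, put $y=y(z,x)$. Then
$$
 |y(z',x)-y|_\theta\le\tfrac32|\cA_{z'}y-\cA_zy|_\theta
 \le C\sum_{n\in J}\theta^{-n}\|R_n(z',y_n)-R_n(z,y_n)\|\ .
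$$
Each term tends to zero as $z'\to z$ and is at most
$2\epsilon\theta^{-n}\|y_n\|$. Dominated convergence finishes the proof of
(a).

\smallskip\noindent
{\bf (b)} Put $y=y(z,x)$ and $y'=y(z,x')$. The difference $d=y-y'$ solves the
linear problem
\begin{equation}\label{lin}
 d_{n+1}=(\Lambda+B_n)d_n\ ,\qquad\Pi d_0=x-x'\ ,
\end{equation}
where $B_n=\int_0^1DR_n(z,y_n'+sd_n)\d s$. The operators $B_n$ have norm at
most $\epsilon$, and by (a) they depend continuously on $(z,x,x')$.

Now apply (a) in the Banach space $\cB(X)$ of bounded operators. We let
$\Lambda$, $P$, $Q$ and $B_n$ act by left multiplication, which preserves
\eqref{small}, and we take $(z,x,x')$ as the parameter. This gives operators
$U_n(z,x,x')$ with $\sum\theta^{-n}\|U_n\|<\infty$, continuous in operator
norm, such that
\begin{equation}\label{oper}
 U_{n+1}=(\Lambda+B_n)U_n\ ,\qquad\Pi U_0=\Pi\ .
\end{equation}
The sequence $U_n(x-x')$ solves \eqref{lin} in $\ell_\theta$, so it equals
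$d$ by the uniqueness in (a). Therefore
$$
 \gamma(z,x)-\gamma(z,x')=(1-\Pi)\,U_0(z,x,x')\,(x-x')\ .
$$
Since $U_0$ is continuous, $D_x\gamma(z,x)$ exists, equals the restriction of
$(1-\Pi)U_0(z,x,x)$ to $\Pi X$, and is continuous. If all $DR_n(z,0)$ vanish,
then $B_n=0$ at $x=x'=0$. In that case $\Pi U$ also solves \eqref{oper}, so
$U=\Pi U$ and $D_x\gamma(z,0)=0$. \QED

\noindent{\bf Proof of Theorem~\ref{main}.}
Choose $\mu_2<\mu_3<\nu<\mu_*$ and let $\Lambda=S(T)$. By Lemma~\ref{gap} we
can fix $T\ge1$ so large that, for all $\mu\in[\mu_1,\mu_3]$,
$$
 \e^{-\mu T}\|\Gamma\|+\e^{\mu T}\|\Lambda Q\|
 \le C\bigl(\e^{-(\mu_1-k/2)T}+\e^{-(\nu-\mu_3)T}\bigr)\le\tfrac14\ .
$$
Next fix $\epsilon>0$ so that \eqref{small} holds with $\theta=\e^{-\mu T}$
for all these $\mu$, and take $r_0$ as in Proposition~\ref{semiflow}. Write
$\ell(\mu)$ for the corresponding space $\ell_\theta$. On each half-line
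these spaces are nested, so the solution of \eqref{rec} is the same for all
$\mu\in[\mu_1,\mu_3]$. Since $\Phi_\tau$ is uniformly Lipschitz for
$0\le\tau\le T$, exponential bounds on differences of orbits pass from the
times $nT$ to all times.

\smallskip\noindent
{\bf 1.} Apply Proposition~\ref{seq} with $J=-\intplus$, $R_n=R$ and no
parameter, and let $g=\gamma$. This map has the stated regularity. Solutions
of the recurrence are exactly the samples $y_n=w(nT)$ of negative
semi-orbits. Call a negative semi-orbit {\em slow} if it satisfies
\eqref{slow}. The samples of a slow semi-orbit lie in $\ell(\mu_3)$, so they
equal $y(Pw(0))$. Conversely, $y(p)$ lies in $\ell(\mu_1)$ and therefore
defines a slow semi-orbit. Thus $W_c$ is the set of endpoints of slow
semi-orbits, and any two of these satisfy
\begin{equation}\label{back}
 \|w(\tau)-\tilde w(\tau)\|\le C\e^{\mu_1|\tau|}\|w(0)-\tilde w(0)\|\ ,
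 \qquad\tau\le0\ .
\end{equation}
In particular, a slow semi-orbit is determined by its endpoint.

Continue a slow semi-orbit to all $\tau\in\real$. Its time translates are
again slow, so the whole orbit lies in $W_c$, and $w(0)\mapsto w(\tau)$ is a
flow on $W_c$ extending $\Phi_\tau$. By \eqref{back} and
Proposition~\ref{semiflow}, these maps are Lipschitz, locally uniformly in
$\tau$. As the orbits are continuous, so is the flow. Since $\Phi_\tau$ is
one-to-one on $W_c$, the only negative semi-orbit in $W_c$ with a given
endpoint is the slow one. Its growth bound is \eqref{back} with $\tilde w=0$.

\smallskip\noindent
{\bf 2.} Apply Proposition~\ref{seq} with $J=\intplus$, $Z=X$ and
$$
 R_n(w,y)=R(\Phi_{nT}w+y)-R(\Phi_{nT}w)\ ,
$$
and let $h(w,q)=Pw+\gamma(w,q-Qw)$. This map has the stated regularity, is
$\frac12$-Lipschitz in $q$, and satisfies $h(w,Qw)=Pw$. Solutions of the
recurrence are exactly the sequences $d_n=\Phi_{nT}\tilde w-\Phi_{nT}w$ with
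$\tilde w\in X$, and $\tilde w\in M_w$ means that $d=y(w,Q(\tilde w-w))$. For
such $\tilde w$, the bound in $\ell(\mu_2)$ gives
\begin{equation}\label{forward}
 \|\Phi_\tau\tilde w-\Phi_\tau w\|\le C\e^{-\mu_2\tau}\|Q(\tilde w-w)\|\ ,
 \qquad\tau\ge0\ .
\end{equation}
Conversely, if $\tilde w$ belongs to the right side of \eqref{leaf} with
$\mu>\mu_1$, then $d\in\ell(\mu_1)$, and $\tilde w\in M_w$ by uniqueness.
This proves \eqref{leaf}. The leaves are thus the classes of an equivalence
relation, and this relation is preserved by $\Phi_\tau$.

\smallskip\noindent
{\bf 3.} A point $p+q\in E_c\oplus E_s$ lies in $M_w\cap W_c$ if and only if
$q=g(p)$ and $p=h(w,g(p))$. The map $p\mapsto h(w,g(p))$ is
$\frac14$-Lipschitz, so there is exactly one such point. It satisfies
$\|q\|\le\frac12\|p\|$ and $\|p-Pw\|\le\frac12\|q-Qw\|$, whence
$\|q\|\le C\|w\|$. Now \eqref{track} follows from \eqref{forward}. \QED

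\section{The long-time behavior of small solutions}\label{asymptotics}

To return to \eqref{SV}, we must know that small solutions never reach the
region where the truncation acts. This follows from the case $k=0$ of
Theorem~\ref{main}.

\subsection{Attraction to the invariant manifolds}

\begin{corollary}\label{stable}
Let $m>1$ and $0<\mu<\frac12\min(1,m-1)$. There exist $r_1,C>0$ such that, if
$\|w_0\|\le r_1$, the solution of \eqref{SV} with $w(0)=w_0$ is global and
$$
 \|w(\tau)-AG\|\le C\e^{-\mu\tau}\|w_0\|\ ,\qquad\|w(\tau)\|\le C\|w_0\|\ ,
 \qquad\tau\ge0\ ,
$$
where $A=\int w_0\d\xi$.
\end{corollary}

\proof Use Theorem~\ref{main} with $k=0$ and $\mu_2=\mu$. The velocity field
of the radial function $G$ is orthogonal to $\nabla G$, so each Oseen vortex
$AG$ is an equilibrium of \eqref{SVc}. Constant semi-orbits are slow, hence
$W_c=\real G$. By \eqref{track},
$\|\Phi_\tau w_0-AG\|\le C\e^{-\mu\tau}\|w_0\|$ for some $A$, and
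$A=\int w_0\d\xi$ because \eqref{duhamel} conserves the integral. Thus
$\|\Phi_\tau w_0\|\le C\|w_0\|$. If $C\|w_0\|\le r_0$, this orbit solves
\eqref{SV}. \QED

\begin{corollary}\label{local}
In the setting of Theorem~\ref{main}, the manifold
$W_c^{loc}=W_c\cap\{\|w\|<r_0\}$ is locally invariant under \eqref{SV}, and
it contains every negative semi-orbit of \eqref{SV} that stays in the ball
$\|w\|<r_0$. There exist $r_2,C>0$ such that, for each solution of \eqref{SV}
with $\|w(0)\|\le r_2$, exactly one solution $w^*$ of \eqref{SV} remains in
$W_c^{loc}$ and satisfies
$$
 \|w(\tau)-w^*(\tau)\|\le C\e^{-\mu_2\tau}\|w(0)\|\ ,\qquad\tau\ge0\ .
$$
\end{corollary}

\proof Equations \eqref{SV} and \eqref{SVc} agree in the ball, so the first
assertions follow from point 1 of the theorem. Let $w^*(0)$ be the point
where $M_{w(0)}$ meets $W_c$. Then $\|w^*(0)\|\le C\|w(0)\|$ by
\eqref{track}. If $r_2$ is small, Corollary~\ref{stable} keeps both solutions
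in the ball for all $\tau\ge0$, and points 2 and 3 apply. \QED

\subsection{Rapidly decaying solutions}

\begin{corollary}\label{strong}
There exist $r_3>0$ and a real-analytic map
$f:\{q\in E_s:\|q\|<r_3\}\to E_c$ with $f(0)=0$, $Df(0)=0$ and the following
property. For every $\mu\in(\frac k2,\mu_*]$, the graph of $f$ consists
exactly of the initial data $w_0$ with $\max(\|Pw_0\|,\|Qw_0\|)<r_3$ for
which the solution of \eqref{SV} satisfies
\begin{equation}\label{fast}
 \limsup_{\tau\to+\infty}\tau^{-1}\ln\|w(\tau)\|\le-\mu\ .
\end{equation}
\end{corollary}

\proof Let $f=h(0,\cdot)$. Then $\|f(q)\|\le\frac12\|q\|$, and $Df(0)=0$ by
Proposition~\ref{seq}(b). For small $r_3$, Corollary~\ref{stable} and
\eqref{leaf} give the description of the graph when $\mu=\mu_2$.

Condition \eqref{fast} does not depend on $\mu$. Indeed, suppose that it
holds for some $\mu>\frac k2$, and let $\mu<\mu'<\mu_*$. Apply
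Theorem~\ref{main} anew, with $\mu_1<\mu$, $\mu_2=\mu'$ and a correspondingly
small $r_0$. The solution eventually stays in the ball of that radius, and
\eqref{leaf} improves its rate from $\mu$ to $\mu'$. We may then let
$\mu'\to\mu_*$.

Near the origin $\cN$ is quadratic, so $R$ is analytic there by the inverse
function theorem. For $J=\intplus$ and $\theta\le1$ we have
$\|y_n\|\le|y|_\theta$. Hence each multilinear Taylor coefficient of $R$ acts
termwise on $\ell_\theta$ with no larger norm, and $\cA_0$ is analytic near
$0$. So is $q\mapsto y(0,q)=(1-\cA_0)^{-1}(q\delta)$, and therefore so is
$f$. \QED

\appendix
\section{The spectral gap of the linear semigroup}\label{linear}

\noindent{\bf Proof of Lemma~\ref{gap}.}
For $|\beta|\le|\alpha|$, the integral
$\int\xi^\beta\partial^\alpha G\d\xi$ is nonzero exactly when $\beta=\alpha$.
The matrix of moments of the functions $\partial^\alpha G$ is thus triangular
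and invertible, which gives $X=E_c\oplus E_s$. By \eqref{Sdef},
$$
 S(\tau)\partial^\alpha G=\lambda^{|\alpha|}\partial^\alpha(G_a*G_{\lambda^2})
 =\lambda^{|\alpha|}\partial^\alpha G\ .
$$
Dilations and Gaussian convolutions both preserve $E_s$. Hence $P$ and $Q$
commute with $S(\tau)$.

Let $\sigma=2\nu+1$, so that $\sigma<k+2$ and $\sigma<m$, and put
$\rho(\xi)=|\xi|^\sigma+|\xi|^m$. We claim that
\begin{equation}\label{key}
 \|G_a*f\|\le C\,|\rho f|_2\qquad\mbox{for }f\in E_s
 \mbox{ and }\tfrac12\le a\le1\ .
\end{equation}
Take $\psi$ with $|b^{-m}\psi|_2\le1$, and set $\phi=G_a*\psi$. By
\eqref{young}, $|b^{-m}\phi|_2\le C$. By the Cauchy-Schwarz inequality, the
derivatives of $\phi$ of order at most $k+1$ are bounded by $C$ on the unit
disk. If $\phi_k$ is the Taylor polynomial of $\phi$ of degree $k$ at the
origin, it follows that
$$
 \frac{|\phi-\phi_k|}{\rho}\le
 \begin{cases}
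  C|\xi|^{k+1-\sigma}&\mbox{for }|\xi|\le1\ ,\\[2pt]
  Cb^{-m}|\phi|+Cb^{k-m}&\mbox{for }|\xi|\ge1\ .
 \end{cases}
$$
The right side is bounded in $L^2(\real^2)$, because $\sigma<k+2$ and
$m>k+1$. Since $\int\phi_kf\d\xi=0$, we obtain
$$
 \int\psi\,(G_a*f)\d\xi=\int(\phi-\phi_k)f\d\xi\le C\,|\rho f|_2\ .
$$
Taking the supremum over $\psi$ proves \eqref{key}.

Finally, $\bigl||\xi|^sD_\lambda f\bigr|_2=\lambda^{s-1}\bigl||\xi|^sf\bigr|_2$
for every $s\ge0$. If $f\in E_s$ and $\tau\ge1$, then $a\ge\frac12$, and
\eqref{key} applied to $D_\lambda f$ gives
$$
 \|S(\tau)f\|\le C(\lambda^{\sigma-1}+\lambda^{m-1})\|f\|
 \le C\e^{-\nu\tau}\|f\|\ .
$$
\QED

\end{document}
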